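# Stable rotating polygons of any number of vortex lines in three-dimensional quantum droplets

Claude

*Autonomous unpublished manuscript*

We prove that large three-dimensional (3D) quantum droplets in a binary Bose-Einstein condensate support stable, rigidly rotating rings of any number $n\ge2$ of unit-charge vortex lines. The trap is axisymmetric and carries a cylindrical ridge, which may be arbitrarily low. The ridge fixes only the radius of the ring, while the interaction between the lines selects the regular polygon. Stability is nonlinear, holds for all times, and covers arbitrary small 3D perturbations of both components. There is no critical frequency: the cluster can rotate with its circulation, stay at rest, or rotate against it. For exact rotation we add a weak confining tail outside the droplet. Without the tail, the polygon still keeps its shape forever, and it rotates rigidly, up to an exponentially small error, for a number of turns proportional to the droplet size.

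## 1. Introduction

Self-sustained 3D states carrying vortices are excited states of a nonlinear medium and are difficult to stabilize. Quantum droplets, in which Lee-Huang-Yang (LHY) repulsion balances mean-field attraction [1,2], are a favorable setting for them. Stable single-vortex 3D droplets [3] and two-dimensional (2D) vortex clusters [4] have both been predicted.

Dong and Kartashov [5] recently found rotating rings of vortex lines in trapped 3D droplets. Their evidence is numerical, with stability tested by propagation over a finite time. Their clusters exist only above a critical rotation frequency. Moreover, the stability region shrinks quickly for $n>4$, and the ring with $n=8$ is completely unstable.

The second restriction is familiar from point-vortex models [6–8]. Kolokolnikov, Kevrekidis and Carretero-González [8] showed that rings with $n\ge7$ are unstable when the single-vortex precession frequency grows with radius. Their criterion also gives linear stability when this frequency falls steeply enough, which is the point-vortex counterpart of the mechanism used here.

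Rigorous results for field equations concern other settings. Venkatraman [9] constructed rotating polygons in a 2D disc, working within a symmetry class. Vortices of 2D ground states can concentrate on a circle [10,11]. In 3D, local energy minimizers with vortex lines were obtained in [12,13], and interaction energies of filaments collapsing onto one curve were derived in [14,15]. We know of no earlier proof of nonlinear stability for rotating polygons of arbitrarily many lines in an axisymmetric 3D condensate.

Here we give such a proof for the model of [5]. In sufficiently large droplets, an arbitrarily small axisymmetric deformation of either potential well used in [5] removes both the bound on $n$ and the critical frequency.

## 2. Theoretical model

The two components obey [5]

$$i\partial_t\psi_{1,2}=-\tfrac12\Delta\psi_{1,2}+\big(|\psi_{1,2}|^2-g|\psi_{2,1}|^2+\gamma|\psi_{1,2}|^3-\mathcal V\big)\psi_{1,2},\tag{1}$$

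with any $g>1$ and $\gamma=g_{\rm LHY}>0$. Write $x=(y,z)$ and $y=re^{i\theta}$. We take a trap of size $R$,

$$\mathcal V(x)=V(x/R)-R^{-2}W(x/R),\qquad W=\Omega_0^2\zeta(r)^2 .$$

The well $V(r,z)$ is smooth, has bounded derivatives and vanishes at infinity. The smooth function $\zeta$ equals $0$ for $r\le r_1$ and $r$ for $r\ge2r_1$. The choice $\Omega_0=0$ gives a trap of finite depth.

We measure lengths in units of $R$ and time in units of $R^2$, and put $\varepsilon=1/R$:

$$i\partial_t\psi_{1,2}=\big(-\tfrac12\Delta+W\big)\psi_{1,2}+\varepsilon^{-2}\big(|\psi_{1,2}|^2-g|\psi_{2,1}|^2+\gamma|\psi_{1,2}|^3-V\big)\psi_{1,2}.\tag{2}$$

A rotation frequency $\Omega$ in (2) corresponds to $\omega=\Omega/R^2$ in (1).

The amplitude and chemical potential of the free liquid are

$$s_*=\frac{5(g-1)}{6\gamma},\qquad \mu_*=-\frac{25(g-1)^3}{216\gamma^2}.$$

Fix $\mu<\mu_*$ and set $q=V+\mu-\mu_*$ and $D_\lambda=\{q>\lambda\}$. The droplet occupies the bounded set $D=D_0$. We make two assumptions.

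**(A1)** $D$ is connected and simply connected, $\nabla V\ne0$ on $\{q=0\}$, and $\bar D\subset\{r<r_1\}$.

**(A2)** There are $r_0>d_0>0$ and $h>0$ such that $q(r_0,z)$ is positive for $|z|<h$ and negative for $|z|>h$, and

$$V(r,z)>V(r_0,z)\qquad\text{for }0<|r-r_0|\le d_0,\ |z|\le h .$$

Thus the potential energy $-V$ has a ridge with crest $r=r_0$.

For an example, take either well of [5] and a short interval of radii inside the droplet. Replace $r$ by a smooth function $\tilde r(r)$ that equals $r$ outside this interval, maps it into itself, and has a strict local maximum there. Both assumptions then hold, for instance at the values $g=1.12$, $\gamma=0.135$, $\mu=-3.5$ and depth $6$ used in [5]. The change of $V$ tends uniformly to zero with the length of the interval.

In $D$, let $b>s_*$ solve $\gamma b^3-(g-1)b^2=\mu+V$. Then $b$ is smooth up to $\partial D$, and $b-s_*$ is comparable to $q$. Set $b=0$ outside $D$, and let $a=b^2$ be the Thomas-Fermi density. Values on the crest are denoted by $q_0(z),b_0(z),a_0(z)$. By (A1) and (A2), $q_0$ has simple zeros at $\pm h$.

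Define

$$F(x,s)=\tfrac25\gamma s^2(s-s_*)^2\big(s+\tfrac12s_*\big)-q(x)s^2+\Pi(x),$$

where $\Pi$ is fixed by $F(x,b(x))=0$. In $D$, factoring out the double root gives $F(x,bs)=aU_b(s)$ with

$$U_b(s)=\tfrac25\gamma b^2(s-1)^2\Big[bs^3+\big(2b-\tfrac32s_*\big)s^2+3(b-s_*)\big(s+\tfrac12\big)\Big].$$

Hence $U_b$ increases with $b$, and $U_b(s)\ge cq(1-s^2)^2$. For all $x\in\mathbb R^3$ and $s\ge0$,

$$c|q|(s-b)^2(1+s)^3\le F(x,s)\le C(s-b)^2(1+s)^3,\tag{3}$$

and $F\ge cs^5$ for large $s$. Positive constants $c,C$ never depend on $\varepsilon$.

Let $X$ be the space with norm $\|\psi\|_X^2=\|\psi\|_{H^1}^2+\int W|\psi|^2$. For $|\Omega|\le\Omega_0$ put $A=\Omega r\mathbf e_\theta$, $\nabla_A=\nabla-iA$, and

$$S[\psi]=\int\tfrac12|\nabla_A\psi|^2+\big(W-\tfrac12|A|^2\big)|\psi|^2+\varepsilon^{-2}F(x,|\psi|).$$

This functional is affine in $\Omega$, and $W-\frac12|A|^2\ge\frac12W-C$.

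Equation (2) is energy-subcritical with a repulsive leading nonlinearity. By the standard theory [16], it is globally well posed in $X^2$ and conserves the energy $\mathcal E$, the norm $N$ and, when $r\psi_{1,2}\in L^2$, the angular momentum $L$. Up to a constant, $\mathcal E-\mu\varepsilon^{-2}N-\Omega L$ equals

$$\mathbb S[\psi_1,\psi_2]=S[\psi_1]+S[\psi_2]+\frac g{2\varepsilon^2}\int\big(|\psi_1|^2-|\psi_2|^2\big)^2 .\tag{4}$$

## 3. Results and discussions

### 3.1. Main results

For a vertical line through a point $y_j$ of the crest, let $\vartheta_j=\arg(y-y_j)$. Its velocity field is $v_j=\nabla(\vartheta_j+\phi_j)$. The correction $\phi_j\in H^1(D)$, constructed in Lemma 1, makes $av_j$ divergence-free and tangent to $\partial D$.

For $y_j=r_0e^{2\pi ij/n}$ put $u_0=\prod_je^{i(\vartheta_j+\phi_j)}$, and let $u_\beta$ be $u_0$ rotated by the angle $\beta$. We write $T_\rho$ for the union of the tubes $|y-y_j|\le\rho$ around the lines under consideration.

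A pair $(\psi_1,\psi_2)$ is a **$\tau$-polygon** if there are phases $\alpha_{1,2}$ and a common angle $\beta$ such that

$$\|\psi_k-e^{i\alpha_k}bu_\beta\|_{L^2(\mathbb R^3)}+\|\psi_k-e^{i\alpha_k}bu_\beta\|_{H^1(D_\tau\setminus T_\tau)}\le\tau,\qquad k=1,2.$$

**Theorem 1.** *Assume (A1) and (A2). Fix $n\ge2$, $\Omega_0\ge0$, $|\Omega|\le\Omega_0$ and $\tau\in(0,1)$. There are $R_0,\eta>0$ such that, for every $R\ge R_0$, $\mathbb S$ has a nonempty compact set $\mathcal M\subset X^2$ of local minimizers with a common value $\mathbb S_{\min}$. This set is invariant under rotations and phase shifts, contains pairs with equal components, and has the following properties.*

*(a) Rotation. Every $(w_1,w_2)\in\mathcal M$ has $|w_1|=|w_2|$ and gives an exact solution of (2),*

$$\psi_k=e^{-i\mu R^2t}w_k(r,\theta-\Omega t,z).$$

*(b) Structure. Every such pair is a $\tau$-polygon. On $D_\tau\setminus T_\tau$ one has $\big||w_k|/b-1\big|\le\tau$, and $w_k$ has the same winding numbers as $u_\beta$, namely one around each of the $n$ tubes.*

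*(c) Orbital stability. For each $\eta_1>0$ there is $\eta_2>0$ such that solutions starting within $\eta_2$ of $\mathcal M$ in $X^2$ remain within $\eta_1$ of it for all $t\in\mathbb R$.*

*(d) Energy barrier. Suppose the initial pair can be joined to $\mathcal M$ by a continuous path in $X^2$ on which $\mathbb S\le\mathbb S_{\min}+\eta$. Then the solution is a $\tau$-polygon for all $t$.*

In the units of (1), the barrier in (d) is $\eta R$. The case $\Omega=\Omega_0=0$ gives stable clusters at rest in a well of finite depth and width.

For $\Omega\ne0$ the tail $W$ is needed to have a minimum at all, since otherwise a small wave packet far from the axis can lower $\mathcal E-\Omega L$ without bound. The next result describes what happens when the tail is removed.

**Theorem 2.** *Fix $\Omega\neq0$ and take $\mathcal M$ from Theorem 1 with $\Omega_0=2|\Omega|$. Let the evolution be governed by (2) with $W=0$. There is $c>0$ such that the following holds for all large $R$.*

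*(a) Solutions starting in a sufficiently small $H^1$ neighborhood of $\mathcal M$ are $\tau$-polygons for all $t\in\mathbb R$.*

*(b) The solution starting from $(w,w)\in\mathcal M$ satisfies*

$$\|\psi_k(t)-e^{-i\mu R^2t}w(r,\theta-\Omega t,z)\|_{L^2}\le e^{-cR}\qquad\text{for }|t|\le cR .$$

The proofs rest on an expansion of $S$ with error $o(1)$. Throughout we use

$$\ell=\log R,\qquad\delta=\ell^{-2},\qquad\Lambda=\pi n\int_{-h}^ha_0\,dz,$$

$$L_*=n\int_{D\cap\{r>r_0\}}a,\qquad c_A=\tfrac12\int_Da|A|^2 .$$

### 3.2. Selection of the regular polygon

Take distinct points $y_j=r_0e^{i\theta_j}$ and let $\Theta=\sum_j\vartheta_j$. Following [17], define for $u=e^{i(\Theta+\phi)}$ with $\phi\in H^1(D)$ the renormalized energy

$$\mathcal R[u]=\lim_{\rho\to0}\Big[\tfrac12\int_{D\setminus T_\rho}a|\nabla u|^2+\Lambda\log\rho\Big].\tag{5}$$

**Lemma 1.**

*(i) The limit exists and is continuous in $\phi$. With $\nabla_A$ in place of $\nabla$, it equals $\mathcal R[u]-\Omega L_*+c_A$.*

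*(ii) Let $|u|=1$, let $u$ be locally $H^1$ off the lines, and let it wind once around each line. If the bracket in (5), taken with $\nabla_A$, is bounded above along a sequence $\rho\to0$, then $u$ has the stated form.*

*(iii) The minimum $\mathcal R_*$ of $\mathcal R$ over all $\theta_j$ and $\phi$ is attained exactly at the maps $e^{i\alpha}u_\beta$.*

*Proof.* Let $C_j=\{|y-y_j|<\rho_1,\ |z|<h\}$ with $\rho_1$ small, and put $\Xi_j=(a-a_0\mathbf 1_{C_j})\nabla\vartheta_j$. We have $|a-a_0|\le C|y-y_j|$ in $C_j$, and $|z|-h\le C|y-y_j|$ in $D$ near the line. Therefore $\Xi_j\in L^2(D)$.

The integral of $\nabla\vartheta_j\cdot\nabla\phi$ over a horizontal circle centered at $y_j$ vanishes. So the bracket in (5) equals its value for $\phi=0$ plus

$$\int_{D\setminus T_\rho}\Big(\sum_j\Xi_j\cdot\nabla\phi+\tfrac12a|\nabla\phi|^2\Big).\tag{6}$$

The value for $\phi=0$ converges by the same two bounds. Together with $\int_Da\,\partial_\theta(\Theta+\phi)=L_*$, this proves (i).

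In (ii), $ue^{-i\Theta}$ has a single-valued phase $\phi$ because $D$ is simply connected. Formula (6), with the extra linear term $-aA\cdot\nabla\phi$, gives $\nabla\phi\in L^2$. Lines are removable for $H^1$, so $\phi\in H^1(D)$.

For (iii), define $\phi_j$ by $\int_D(a\nabla\phi_j+\Xi_j)\cdot\nabla\xi=0$ for all $\xi\in H^1(D)$. Regularity for the Neumann problem shows that $v_j$ is smooth in $\bar D$ away from its own line. Completing the square in (6) and using axial symmetry, we get

$$\mathcal R[u]=\text{const}+\sum_{j<k}K(\theta_k-\theta_j)+\tfrac12\int_Da\Big|\nabla\Big(\phi-\sum_j\phi_j\Big)\Big|^2 .$$

Here $K(\theta_k-\theta_j)=\int_Da\,v_j\cdot v_k$ is even, $2\pi$-periodic and continuous on $(0,2\pi)$. We claim that it is strictly convex on this interval.

Let $v$ be the field of a line at $\theta=0$. Since $\int_0^{2\pi}|\nabla\vartheta|\,d\theta\le C(1+|\log|r-r_0||)$, the angular average of $|v|$ is square integrable. This justifies the uses of Fubini's theorem below.

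On $0<\theta<2\pi$ we have $v=\nabla\chi$, where $\chi$ increases by $2\pi H$ over one turn and $H=\mathbf 1_{\{r>r_0\}}$. The angular Fourier coefficients of the cylindrical components of $v$ are therefore

$$\hat v_m=\big(\partial_r\chi_m,\ (im\chi_m+H)/r,\ \partial_z\chi_m\big).$$

Let $\mathcal H=L^2(ar^{-1}dr\,dz)$ on the meridional section of $D$. Let $\mathsf B\ge0$ be the self-adjoint operator in $\mathcal H$ given by the form $\int ar|\nabla\xi|^2dr\,dz$ on its maximal domain. For $m\ne0$, $\chi_m$ lies in this domain. Testing $\int av\cdot\nabla(\xi e^{-im\theta})=0$ gives $(\mathsf B+m^2)\chi_m=imH$. The $m$-th Fourier coefficient of $K$ is then

$$2\pi\int ar|\hat v_m|^2dr\,dz=2\pi\langle H,\mathsf B(\mathsf B+m^2)^{-1}H\rangle=2\pi\int\frac{k^2\,d\varpi(k)}{k^2+m^2},$$

where $\varpi$ is the finite spectral measure of $\sqrt{\mathsf B}$ in the state $H$. Comparing Fourier coefficients yields

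$$K(\beta)=\text{const}+2\pi^2\int_{(0,\infty)}k\,\frac{\cosh k(\pi-\beta)}{\sinh\pi k}\,d\varpi(k),\qquad0<\beta<2\pi .\tag{7}$$

The step function $H$ is not in the form domain, so $\varpi$ is not concentrated at $0$. Hence $K$ is strictly convex.

We finish with the classical argument for points on a circle. Order the angles and set $\theta_{j+n}=\theta_j+2\pi$. Jensen's inequality gives

$$2\sum_{j<k}K(\theta_k-\theta_j)=\sum_{l=1}^{n-1}\sum_{j=1}^nK(\theta_{j+l}-\theta_j)\ge n\sum_{l=1}^{n-1}K(2\pi l/n),$$

with equality only for equal spacing. ∎

### 3.3. Separation of the droplet surface

The surface carries an energy of order $R$, far more than the vortices do. Division by the ground state [18] does not give a nonnegative remainder density there, because the energy of the liquid is not convex at low density. We divide by $b$ in the bulk only and treat the surface layer by comparison. For $O\subset D$ put

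$$G[u;O]=\int_Oe,\qquad e=a\big(\tfrac12|\nabla_Au|^2+\varepsilon^{-2}U_b(|u|)\big).$$

Let $m_\varepsilon$ be the infimum of

$$\mathcal A[\sigma]=\int\tfrac12|\nabla\sigma|^2+\varepsilon^{-2}F(x,\sigma)$$

over nonnegative $\sigma\in H^1$ that equal $b$ on $\{|q|\ge2\delta\}$. The choice $\sigma=b\min(1,q_+/\varepsilon)$ shows that $m_\varepsilon\le C/\varepsilon$.

**Lemma 2.** *Let $\varepsilon\to0$.*

*(i) If $S[\psi]\le C/\varepsilon$, then $\||\psi|-b\|_{L^2}\to0$ and*

$$S[\psi]\ge m_\varepsilon-c_A+(1-\varepsilon^{1/3})\,G[\psi/b;D_{2\delta}]-o(1).$$

*(ii) Fix $n$ lines on the crest. Suppose that $|v|\le1$, that $|v|=1$ outside $T_{C\varepsilon}$, and that $|\nabla v|\le C/(\varepsilon+\min_j|y-y_j|)$ near $\bar D$. Then some $\psi\in X$ equals $bv$ on $D_{2\delta}$ and satisfies*

$$S[\psi]\le m_\varepsilon-c_A+G[v;D]+o(1).$$

*Proof.* Let $\tilde S$ denote $S$ without the term $(W-\frac12|A|^2)|\psi|^2$. For $\lambda\in[\delta,2\delta]$ let $\chi=\min(1,(|q|-\lambda)_+/\varepsilon)$. With $p=|u|^2-1$,

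$$|\nabla_A(bu)|^2=a|\nabla_Au|^2+|\nabla b|^2+\nabla b\cdot\nabla(bp).$$

Writing $G=G[u;D_\lambda]$, we have $\|p\|_{L^2(D_\lambda)}\le C\varepsilon\ell\sqrt G$. Split the last term using $\chi$ and $1-\chi$. Integrate the first part by parts, noting that $\|{\rm div}(\chi\nabla b)\|_{L^2}\le C\varepsilon^{-1/2}$. The second part lives on a set of volume $O(\varepsilon)$ and is bounded by the Cauchy-Schwarz inequality. We obtain

$$\Big|\tilde S[bu;D_\lambda]-G-\tfrac12\int_{D_\lambda}|\nabla b|^2\Big|\le C\varepsilon^{1/2}\ell\,(1+G).\tag{8}$$

(i) Let $s=|\psi|$. By (3) and the growth of $F$,

$$\|s-b\|_{L^2}^2\le C\delta+C\varepsilon^2\ell^2\tilde S .$$

Since also $\tilde S\le S+C\|s\|_{L^2}^2$, we get $\tilde S\le C/\varepsilon$ and $s\to b$ in $L^2$. As $W-\frac12|A|^2$ is bounded for $r\le2r_1$ and nonnegative elsewhere, $S\ge\tilde S-c_A-o(1)$.

The function

$$Q(\lambda)=1+\int_{|q|>\lambda}\tfrac12|\nabla(s-b)|^2+\varepsilon^{-2}F(x,s)$$

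is nonincreasing and lies between $1$ and $C/\varepsilon$. Among the $\lfloor\delta/\varepsilon\rfloor$ consecutive steps of length $\varepsilon$ in $[\delta,2\delta]$, one therefore satisfies

$$Q(\lambda)-Q(\lambda+\varepsilon)\le C\varepsilon\ell^3Q(\lambda).$$

For this $\lambda$, the function $\sigma=b+(1-\chi)(s-b)$ is admissible for $m_\varepsilon$. By (3),

$$\int_{|q|>\lambda}\tfrac12|\nabla(\sigma-b)|^2+\varepsilon^{-2}F(x,\sigma)\le C\varepsilon\ell^5Q(\lambda).$$

Now use $\mathcal A[\sigma]\ge m_\varepsilon$ and $|\nabla s|\le|\nabla_A\psi|$ to find

$$\tilde S[\psi;\{|q|\le\lambda\}]\ge m_\varepsilon-\tfrac12\int_{D_\lambda}|\nabla b|^2-C\varepsilon^{1/2}\ell^{5/2}Q(\lambda).$$

Finally, $Q(\lambda)\le C\big(1+G[\psi/b;D_\lambda]+\tilde S[\psi;\{q<-\lambda\}]\big)$. Adding the three regions and using (8) proves (i).

(ii) Choose an admissible $\sigma$ with $\mathcal A[\sigma]\le m_\varepsilon+\varepsilon$. By truncation we may assume $\sigma\le\max b$. By averaging over rotations of $\sigma$ we may also assume

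$$\int_{T_{C\varepsilon}}|\nabla\sigma|^2\le C\varepsilon\int|\nabla\sigma|^2\le C .$$

Take $\psi=\sigma v$. The lines cross the layer $\{|q|<2\delta\}$ transversally. Within the layer, $T_{C\varepsilon}$ therefore has volume $O(\varepsilon^2\delta)$, and $\int|\nabla_Av|^2=O(\delta\ell)$. Multiplication by $v$ changes the potential term there by $O(\delta)$. The cross term is at most $C\int|\nabla\sigma||\nabla|v||=O(\sqrt\delta)$. In $D_{2\delta}$ we use (8). Since $S=\tilde S-c_A+o(1)$ for this $\psi$, (ii) follows. ∎

### 3.4. Energy of the vortex lines

We use three published results on Ginzburg-Landau energies. Write $J_{ik}={\rm Im}(\partial_i\bar v\,\partial_kv)$ for the vorticity components of a function $v$.

**(G1) Vortex-ball bound** ([19]; with a vector potential, [20, Theorem 4.1]). Let $O\subset\mathbb R^2$ be bounded and smooth. Suppose that $|v|\ge\frac12$ within distance $\lambda\in[\varepsilon^{1/8},1]$ of $\partial O$, and that the total degree on $\partial O$ is nonzero. Then for small $\varepsilon$,

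$$\int_O\tfrac12|\nabla_Av|^2+\frac{(1-|v|^2)^2}{4\varepsilon^2}\ge\pi\log\frac\lambda\varepsilon-C,$$

where $C$ depends only on $\|{\rm curl}A\|_{L^2(O)}$.

**(G2) Planar compactness and core energy** [21]. Let $U$ be continuous, with $U(1)=0$ and $U(s)\ge c(1-s)^2$. Suppose that $E=\int_B\frac12|\nabla v_\varepsilon|^2+\varepsilon^{-2}U(|v_\varepsilon|)\le C\ell$ on a disc $B$ of radius $\rho$. Then, along a subsequence, $J_{12}\to\pi\nu$ in the dual of $W_0^{1,\infty}(B)$. Here $\nu$ is a finite integer combination of Dirac masses, and $\liminf E/\ell\ge\pi|\nu|(B)$. If $\nu$ is the unit mass at the center, then

$$\liminf\big[E-\pi\log(\rho/\varepsilon)\big]\ge\Gamma(U).$$

The core energy $\Gamma(U)$ is the infimum of

$$\int_{|y|<\varrho}\big(\tfrac12|\nabla f|^2+U(|f|)\big)-\pi\log\varrho$$

over all $\varrho$ and all *cores* $f$. A core is a Lipschitz map with $|f|\le1$ and $f=y/|y|$ for $|y|\ge\varrho$.

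**(G3) Product estimate** [22]. Suppose that $\int|\nabla v_\varepsilon|^2+\varepsilon^{-2}(1-|v_\varepsilon|^2)^2\le C\ell$ in a bounded 3D domain. Then, along a subsequence, the $J_{ik}$ converge to measures in the dual of $C_c^{0,1/2}$. The limit of $J_{i3}$ has mass at most $C\liminf\ell^{-1}\|\partial_iv_\varepsilon\|_{L^2}\|\partial_zv_\varepsilon\|_{L^2}$.

By (G1), $-C-\frac\pi2|\log q_0|\le\Gamma(U_{b_0})\le C$. We may therefore define

$$\bar\Gamma=n\int_{-h}^ha_0\,\Gamma(U_{b_0})\,dz,\qquad M_\varepsilon=m_\varepsilon+\Lambda\ell+\bar\Gamma+\mathcal R_* .$$

Next we specify the set in which $S$ is minimized. Fix $d<\min(1,d_0,r_0\sin\frac\pi n)$, and let $I=\{z:q_0(z)>2\delta\}$, which is an interval for small $\varepsilon$. Let $\Sigma_\beta$ be the union of the shells $\{d/2<|y-y_j|<d\}\times I$ around the lines of $u_\beta$. Put

$${\rm dev}(\psi)^2=\min_{\alpha,\beta}\Big\{\|\psi/b-e^{i\alpha}u_\beta\|^2_{H^1(\Sigma_\beta)}+\varepsilon^{-2}\int_{\Sigma_\beta}F(x,|\psi|)\Big\},$$

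and let $\mathcal U=\{\psi\in X:{\rm dev}(\psi)\le\kappa\}$. The small constant $\kappa$ is fixed in Steps 2 and 3 below and is independent of $\varepsilon$. None of $\kappa$, ${\rm dev}$ and $M_\varepsilon$ depends on $\Omega$ or $\Omega_0$. The function ${\rm dev}$ is continuous and weakly lower semicontinuous on $X$.

**Proposition 3.** *As $\varepsilon\to0$,*

$$\inf_{\mathcal U}S=M_\varepsilon-\Omega L_*+o(1).\tag{9}$$

*Suppose that $\psi_\varepsilon\in\mathcal U$ attain this value up to $o(1)$, and put $u_\varepsilon=\psi_\varepsilon/b$. Then, along a subsequence, $\psi_\varepsilon\to e^{i\alpha}bu_\beta$ in $L^2(\mathbb R^3)$ for some $\alpha,\beta$. Moreover, for every $\rho>0$,*

$$\|u_\varepsilon-e^{i\alpha}u_\beta\|^2_{H^1(D_{2\delta}\setminus T_\rho)}+\varepsilon^{-2}\int_{D_{2\delta}\setminus T_\rho}F(x,|\psi_\varepsilon|)\to0,\tag{10}$$

*so that ${\rm dev}(\psi_\varepsilon)\to0$. In addition,*

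$$\liminf\ \varepsilon^{-2}\int_{D_{2\delta}}q\,(1-|u_\varepsilon|^2)^2>0 .\tag{11}$$

*Proof of the upper bound.* The energy of a fixed core is continuous in $b$. Hence $\Gamma(U_b)$ is an infimum over one countable family of cores. By monotone convergence, finitely many cores give $\bar\Gamma$ to any prescribed accuracy. Assign them to subintervals of $(-h,h)$ and interpolate linearly over short transition intervals. This produces a Lipschitz family of cores $f(y,z)$ with a common $\varrho$, which we extend constantly beyond $z=\pm h$.

Take the regular polygon and a smooth $\phi$ close to $\sum_j\phi_j$ in $H^1(D)$. Set

$$v=e^{i\phi}\prod_jf\big((y-y_j)/\varepsilon,\,z\big).$$

Rescale inside $T_{\varrho\varepsilon}$ and use Lemma 1(i) outside. This shows that $G[v;D]-\Lambda\ell$ converges to a number as close as we wish to $\bar\Gamma+\mathcal R_*-\Omega L_*+c_A$. Lemma 2(ii) then supplies the required element of $\mathcal U$.

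*Proof of the lower bound and of convergence.* Let $\psi_\varepsilon\in\mathcal U$ satisfy $S[\psi_\varepsilon]\le M_\varepsilon+C$. By density we may assume that $\psi_\varepsilon$ is smooth, with $2\kappa$ in place of $\kappa$. By symmetry we may assume that ${\rm dev}$ is attained at $\alpha=\beta=0$. We pass to subsequences freely. Lemma 2(i) gives

$$G[u_\varepsilon;D_{2\delta}]\le\Lambda\ell+C.\tag{12}$$

As in [14], we work with horizontal slices. For a disc $B$ contained in $\{|r-r_0|\le d_0\}$ and $z\in I$, let

$$E_z(B)=\int_B\tilde e\,dy,\qquad\tilde e=\tfrac12|(\nabla_y-iA)u_\varepsilon|^2+\varepsilon^{-2}U_{b_0(z)}(|u_\varepsilon|).$$

By (A2) and the monotonicity of $U_b$, on $B\times I$ we have

$$a\ge a_0,\qquad e\ge a\big(\tilde e+\tfrac12|\partial_zu_\varepsilon|^2\big).\tag{13}$$

*Step 1: a bound inside a cylinder.* Let $B$ be centered on the crest, with radius in $[\rho_1,d]$. Constants in this step may depend on $\rho_1$. Put

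$$k(z)=\oint_{\partial B\times\{z\}}e,\qquad Y=\int_Ik\,dz,$$

and suppose that $Y\le c_1\ell$ with $c_1$ small.

Call $z\in I$ *good* if $k(z)\le\ell^3$. The remaining heights in $(-h,h)$ have measure $O(\ell^{-2})$. On a good circle, the one-dimensional Sobolev inequality gives $\frac12\le|u_\varepsilon|\le\frac32$. Extending $u_\varepsilon$ from this circle constantly in the normal direction, over a collar of width $\rho_1/(2+k(z))$, costs $O(1)$ in energy.

All good circles have the same degree. Indeed, suppose two of them do not. Attach collars to the part of $\partial B\times I$ between them, and map it to a planar annulus by a bi-Lipschitz map. Then (G1), with $C\varepsilon\ell$ in place of $\varepsilon$, gives $\ell\le C(Y+1)$. This is false for small $c_1$.

Suppose that the common degree is one. Apply (G1) to $B$ with its collar, with $C\varepsilon/\sqrt{q_0}$ in place of $\varepsilon$. For good $z$ this gives

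$$E_z(B)\ge\pi\ell-C-\pi\log(2+k(z))-\tfrac\pi2|\log q_0(z)|.\tag{14}$$

Integrating and using Jensen's inequality,

$$\int_Ia_0E_z(B)\,dz\ge\frac\Lambda n\ell-C\log(2+Y).\tag{15}$$

*Step 2: first bounds.* Let $B_j$ be the discs of radius $d$ around the lines of $u_0$, and $B_j'$ the concentric discs of radius $d/2$. The constraint provides, for each $j$, a concentric cylinder with radius in $(7d/8,d)$ on which $Y\le C$ and $\|u_\varepsilon-u_0\|_{H^1}\le C\kappa$. On one of its good circles, $|u_\varepsilon-u_0|\le C\kappa<1$. Its degree is therefore one.

Subtract (15) from (12), and use (13) and the constraint. This gives

$$\int_{D_{2\delta}}|\partial_zu_\varepsilon|^2+G\Big[u_\varepsilon;D_{2\delta}\setminus\bigcup_j(B_j'\times I)\Big]+\sum_j\int_{B_j\times I}(a-a_0)\tilde e\le C.\tag{16}$$

*Step 3: the limiting lines are straight and lie on the crest.* Fix $h'<h$. By (16) and (G3), $J_{13}$ and $J_{23}$ tend to zero in $B_j\times(-h',h')$. For $\xi\in C_c^\infty(B_j)$ let $\mathcal J_\xi(z)=\int\xi J_{12}\,dy$. The identity

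$$\partial_zJ_{12}=\partial_2J_{13}-\partial_1J_{23}$$

shows that $\mathcal J_\xi'\to0$ locally in the dual of $W_0^{1,\infty}$. Thus $\mathcal J_\xi$ converges in $L^1_{\rm loc}(-h,h)$ to a constant $\pi\int\xi\,d\nu_j$, where the measure $\nu_j$ does not depend on $z$.

We may assume convergence for almost every $z$ and for a countable dense family of $\xi$. This identifies every slice limit in (G2) as $\nu_j$. On slices with energy $O(\ell)$, the terms containing $A$ are $O(\sqrt\ell)$. So Fatou's lemma, (G2) and (12) show that the $\nu_j$ are integer combinations of Dirac masses with $\sum_j|\nu_j|(B_j)\le n$.

Now take $\xi\ge0$ equal to $1$ on $B_j'$. The formula

$$\mathcal J_\xi=-\tfrac12\int\nabla^\perp\xi\cdot{\rm Im}(\bar u_\varepsilon\nabla_yu_\varepsilon)\,dy$$

involves only $\Sigma_0$, so $|\int\xi\,d\nu_j-1|\le C\kappa<1$. Hence each $\nu_j$ is a positive unit mass at some point $y_j$.

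Every tube around this point carries energy of order $\ell$. By (16) and the strict inequality in (A2), $y_j$ lies in $\bar B_j'$ and on the crest. From now on $T_\rho$ refers to these $n$ lines, and $T^I_\rho=T_\rho\cap\{z\in I\}$. The tubes exhaust the leading term in (12), so

$$P(\rho):=G[u_\varepsilon;D_{2\delta}\setminus T_\rho^I]=o(\ell)\qquad\text{for each fixed }\rho>0 .$$

*Step 4: $P(\rho)$ is bounded.* Let $\rho\in[\rho_1,2\rho_1]$ with $\rho_1\le d/8$. Then $|P'(\rho)|$ is the sum of the energies $Y$ of the $n$ cylinders of radius $\rho$.

If $|P'(\rho)|\le c_1\ell$, each of these cylinders has degree one. Otherwise we could apply (G1) to the slices between it and the cylinder of Step 2 and obtain $P(\rho)\ge c\ell$. So (12) and (15) yield

$$P(\rho)\le C\log(2+|P'(\rho)|).$$

The radii with $|P'|>c_1\ell$ have measure $o(1)$, because $P(\rho_1)=o(\ell)$. If $P(2\rho_1)\ge M$, the other radii have measure at most $\int_M^\infty(e^{s/C}-2)^{-1}ds$. This is less than $\rho_1/2$ for a large fixed $M$, a contradiction. Hence $P(2\rho_1)<M$.

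*Step 5: the term of order one.* By Step 4, $u_\varepsilon$ converges weakly in $H^1_{\rm loc}$ off the lines to a map $u$ with $|u|=1$. By the formula for $\mathcal J_\xi$, this map winds once around each line.

Fatou's lemma and a diagonal argument give a sequence of radii $\rho\to0$, for each of which $|P'(\rho)|$ stays bounded as $\varepsilon\to0$. We may also assume $\sum\ell^{-2}<\infty$ along the sequence of $\varepsilon$, so that almost every $z$ is eventually good.

Let $B$ be the disc of such a radius around $y_j$. The function $\tilde u=e^{-iA(y_j)\cdot y}u_\varepsilon$ has the same limiting vorticity as $u_\varepsilon$. On slices with energy $O(\ell)$, the remaining term linear in $A$ is

$$-\Omega\int_B(y-y_j)^\perp\cdot{\rm Im}(\bar{\tilde u}\nabla_y\tilde u)=-\Omega\int_B(\rho^2-|y-y_j|^2)J_{12}(\tilde u)\to-\pi\Omega\rho^2 .$$

By (G2), for almost every $z$,

$$\liminf\big[E_z(B)-\pi\log(\rho/\varepsilon)\big]\ge\Gamma(U_{b_0(z)})-\pi|\Omega|\rho^2 .$$

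Since $Y$ is bounded, the error terms in (14) are uniformly integrable in $z$. Fatou's lemma therefore gives

$$\liminf\big(G[u_\varepsilon;T^I_\rho]-\Lambda\log(\rho/\varepsilon)\big)\ge\bar\Gamma-C\rho^2 .\tag{17}$$

Outside the tubes, for $\rho<\rho_2$, weak convergence gives

$$P(\rho)\ge\tfrac12\int_{D\setminus T_\rho}a|\nabla_Au|^2+\int_{D_{2\delta}\setminus T_{\rho_2}}\Big(\tfrac a2|\nabla_A(u_\varepsilon-u)|^2+\varepsilon^{-2}F\Big)-o(1).\tag{18}$$

Add (17) and (18) and let $\rho\to0$. By Lemmas 1 and 2,

$$\liminf\big(S[\psi_\varepsilon]-M_\varepsilon+\Omega L_*\big)\ge\mathcal R[u]-\mathcal R_*\ge0 .$$

This proves (9).

If the value (9) is attained up to $o(1)$, then $u=e^{i\alpha}u_\beta$ and the last integral in (18) tends to zero for every $\rho_2$. Convergence in $L^2(\mathbb R^3)$ follows from convergence almost everywhere in $D$ together with $|\psi_\varepsilon|\to b$ in $L^2$. This proves (10).

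For (11), repeat the proof of (17) at one fixed radius with the larger potential $U_{b_0}+Mq_0(1-s^2)^2$. The bound (14) remains valid. By (G1), the new core energy is at least $\frac\pi2\log(Mq_0)-C$. If (11) failed, the added term would vanish along a subsequence, and (12) would give $\frac\Lambda2\log M\le C$ for every $M$. This is impossible. ∎

### 3.5. Existence, structure and stability

*Proof of Theorem 1.* Fix a small $\varepsilon$, and add and subtract $C_0\int|\psi|^2$ in $S$, with $C_0$ a large constant. Then $S$ is the square of an equivalent Hilbert norm on $X$ plus $\int(\varepsilon^{-2}F-C_0|\psi|^2)$.

By (3), the last integrand is nonnegative outside a large ball. On the ball its integral is bounded below and weakly continuous, since $5<6$. The set $\mathcal U$ is weakly closed. Hence every minimizing sequence in $\mathcal U$ has a subsequence converging weakly to a minimizer. The norms converge too, so the convergence is strong.

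Let $S_{\min}=\min_{\mathcal U}S$. Let $\mathcal M$ be the set of pairs of minimizers with equal moduli. By (4), it is exactly the set of minimizers of $\mathbb S$ on $\mathcal U^2$, and $\mathbb S_{\min}=2S_{\min}$. It is compact and has the stated invariances.

We claim that, for suitable $R_0$ and $\eta$:

**(B)** *If $R\ge R_0$, every pair in $\mathcal U^2$ with $\mathbb S\le\mathbb S_{\min}+\eta$ is a $\tau$-polygon, and both components have ${\rm dev}<\kappa/2$.*

If not, there is a sequence of counterexamples with $\varepsilon,\eta\to0$. By (4), Proposition 3 applies to both components, and the coupling term tends to zero. It remains to check that the two limiting polygons coincide. If they differed, they would have no common vertex. In thin tubes around the first polygon, (10) and (11) would then give

$$\|\sqrt q\,(|\psi_1|^2-a)\|_{L^2}\ge c\varepsilon,\qquad\|\sqrt q\,(|\psi_2|^2-a)\|_{L^2}=o(\varepsilon),$$

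with norms taken within $D_{2\delta}$. This keeps the coupling term away from zero, so (B) holds.

*Part (a).* By (B), minimizers lie in the interior of $\mathcal U$. They are therefore local minimizers and solve $S'[w]=0$. For equal moduli, this is the equation for the rotating solution.

*Part (d).* By (B), a continuous path that starts in $\mathcal U^2$ and has $\mathbb S\le\mathbb S_{\min}+\eta$ cannot leave $\mathcal U^2$. This applies to the given path and then, by conservation of $\mathbb S$, to the solution.

*Part (c).* We use the argument of Cazenave and Lions [23]. Take initial data tending to $\mathcal M$ and arbitrary times. The states at those times lie in $\mathcal U^2$ and form a minimizing sequence for $\mathbb S$. A subsequence therefore converges strongly to an element of $\mathcal M$.

*Part (b).* Consider minimizers $w$ with $\varepsilon\to0$, and let $u=w/b$. Kato's inequality shows that $|w|$ is subharmonic wherever it exceeds a fixed constant. Hence $|w|\le C$, and interior estimates give $|\nabla u|\le C/\varepsilon$ in $D$. On compact subsets of $D$,

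$$-\Delta u+\varepsilon^{-2}U_b'(|u|)\frac u{|u|}=O(1+|\nabla u|),\qquad|\partial_bU_b|\le CU_b .$$

We use the standard monotonicity argument. Let $Q(\rho)$ be the integral of $\frac12|\nabla u|^2+\varepsilon^{-2}U_b$ over a ball of radius $\rho$ around $x_0$. Multiplying the equation by $(x-x_0)\cdot\nabla\bar u$ and using $U_b\ge0$ gives

$$(Q/\rho)'\ge-C(Q/\rho+\rho^2).$$

Let $x_0$ range over a compact subset of $D$ away from the lines. For small fixed $\rho$, (10) yields

$$Q(\varepsilon)/\varepsilon\le C\big(Q(\rho)/\rho+\rho^3\big)\le C\rho^2+o(1),$$

uniformly in $x_0$. So the mean of $(1-|u|)^2$ over balls of radius $\varepsilon$ tends to zero. With the gradient bound, this gives $|u|\to1$ uniformly on such compact sets.

Winding numbers are then defined on these sets and are homotopy invariant. By (10), they agree with those of $u_\beta$ on suitable circles around the lines, and hence on all loops. ∎

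### 3.6. Rotation in a trap of finite depth

*Proof of Theorem 2.* Let $S_\Omega$ denote the functional with the tail $W$, and $S^\circ$ the functional with $W=0$ and $\Omega=0$.

(a) Let $w$ minimize $S_\Omega$ on $\mathcal U$. Applying (9) at the frequencies $\Omega$ and $2\Omega$,

$$S^\circ[w]\le S_0[w]=2S_\Omega[w]-S_{2\Omega}[w]\le M_\varepsilon+o(1).$$

By (9) again, $M_\varepsilon+o(1)$ is the minimum of $S^\circ$ under the constraint ${\rm dev}\le\kappa$. So (B), for $\Omega=\Omega_0=0$, applies to an $H^1$ neighborhood of $\mathcal M$. By conservation and continuity it applies at all times.

(b) The two components remain equal. Write $S=S_\Omega$ and $\varphi(t)=e^{i\mu R^2t}\psi_1(t;r,\theta+\Omega t,z)$. Then $\varphi\in C(\mathbb R;X)$, part (a) gives ${\rm dev}(\varphi)<\kappa/2$, and

$$i\partial_t\varphi=S'[\varphi]-W\varphi,\qquad S'=\delta S/\delta\bar\varphi.\tag{19}$$

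Let $Z(t)=\int W|\varphi|^2$. The quantity $S[\varphi]-Z$ is conserved, so the excess

$$\mathsf e(t)=S[\varphi(t)]-S_{\min}=Z(t)-Z(0)$$

is nonnegative. We work on the time interval on which $\mathsf e\le1$.

Choose $r_2<r_1$ with $\bar D\subset\{r<r_2\}$. For $\rho\ge r_2$, let $Q(\rho)$ be the part of $S[\varphi]$ coming from $r>\rho$. By (3), its integrand is comparable to

$$|\nabla\varphi|^2+W|\varphi|^2+\varepsilon^{-2}|\varphi|^2(1+|\varphi|)^3 .$$

Cutting $\varphi$ off between $\rho$ and $\rho+\varepsilon$ gives an element of $\mathcal U$. Its action is at least $S_{\min}$, so

$$Q(\rho)-\mathsf e\le C\,[Q(\rho)-Q(\rho+\varepsilon)].$$

Starting from $Q(r_2)\le C/\varepsilon$ and iterating, we obtain $Q(r_1)\le\mathsf e+e^{-cR}$. At $t=0$ this gives $Z(0)\le Ce^{-cR}$. Since $|\nabla W|\le C\sqrt W$,

$$|\mathsf e'|=\Big|\int\nabla W\cdot{\rm Im}(\bar\varphi\nabla\varphi)\Big|\le CQ(r_1)\le C(\mathsf e+e^{-cR}).$$

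By Gronwall's inequality, there is $c_2>0$ such that $\mathsf e,Z\le e^{-2c_2R}$ for $|t|\le c_2R$.

We have $\|\varphi\|_X^2\le CR$. Near such states, the second derivative of $S$ and the Lipschitz constant of ${\rm dev}^2$ are bounded by a fixed power $R^k$. Thus $\varphi+\xi\in\mathcal U$ whenever $\|\xi\|_X=e^{-c_2R}$, and minimality gives

$$0\le\mathsf e+2{\rm Re}\langle S'[\varphi],\xi\rangle+R^k\|\xi\|_X^2 .$$

Hence $\|S'[\varphi]\|_{X^*}\le R^ke^{-c_2R}$. Also $\|W\varphi\|_{X^*}\le\sqrt Z$. Integrating (19) and using $\|\cdot\|_{L^2}^2\le\|\cdot\|_X\|\cdot\|_{X^*}$ proves (b). ∎

## 4. Conclusions

Large binary quantum droplets in an axisymmetric trap with an arbitrarily low ridge hold nonlinearly stable polygons of any number of vortex lines. These clusters exist at every fixed value of $\omega R^2$, including zero and negative values. The instability of large rings and the critical frequency found in [5] are therefore not forced by the model or by the finite width of the trap. The ridge confines the lines radially with an energy that exceeds their interaction by a factor of order $\log R$. Their angular order follows from the convex interaction law (7).

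The result has three limitations.

- The threshold $R_0$ is not explicit and depends on $n$, $\Omega$ and the ridge. We make no claim about the particular states computed in [5].
- Stability concerns the compact family $\mathcal M$, whose members become regular polygons as $R\to\infty$. We do not prove that $\mathcal M$ is a single symmetry orbit, and we do not resolve the zero set inside the thin tubes.
- In a trap of finite depth the shape persists forever, but rigid rotation is established only for a number of turns of order $R$.

## References

[1] D. S. Petrov, Phys. Rev. Lett. 115, 155302 (2015).

[2] C. R. Cabrera et al., Science 359, 301 (2018).

[3] Y. V. Kartashov, B. A. Malomed, L. Tarruell, L. Torner, Phys. Rev. A 98, 013612 (2018).

[4] M. N. Tengstrand, P. Stürmer, E. Ö. Karabulut, S. M. Reimann, Phys. Rev. Lett. 123, 160405 (2019).

[5] L. Dong, Y. V. Kartashov, *Stable rotating vortex clusters in three-dimensional quantum droplets*, arXiv:2608.24036.

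[6] T. H. Havelock, Phil. Mag. 11, 617 (1931).

[7] J.-K. Kim, A. L. Fetter, *Dynamics of a single ring of vortices in two-dimensional trapped Bose-Einstein condensates*, arXiv:cond-mat/0407048.

[8] T. Kolokolnikov, P. G. Kevrekidis, R. Carretero-González, *A tale of two distributions: from few to many vortices in quasi-two-dimensional Bose-Einstein condensates*, arXiv:1401.4138.

[9] R. Venkatraman, *Periodic orbits of Gross Pitaevskii in the disc with vortices following point vortex flow*, arXiv:1602.09040.

[10] A. Aftalion, S. Alama, L. Bronsard, Arch. Ration. Mech. Anal. 178, 247 (2005).

[11] N. Rougerie, *Vortex rings in fast rotating Bose-Einstein condensates*, arXiv:1009.1982.

[12] J. A. Montero, P. Sternberg, W. P. Ziemer, Comm. Pure Appl. Math. 57, 99 (2004).

[13] R. L. Jerrard, ESAIM Control Optim. Calc. Var. 13, 35 (2007).

[14] A. Contreras, R. L. Jerrard, *Nearly parallel vortex filaments in the 3D Ginzburg-Landau equations*, arXiv:1606.00732.

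[15] C. Román, E. Sandier, S. Serfaty, *Vortex lines interaction in the three-dimensional magnetic Ginzburg-Landau model*, arXiv:2510.14910.

[16] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[17] F. Bethuel, H. Brezis, F. Hélein, *Ginzburg-Landau Vortices* (Birkhäuser, 1994).

[18] L. Lassoued, P. Mironescu, J. Anal. Math. 77, 1 (1999).

[19] E. Sandier, J. Funct. Anal. 152, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. 30, 721 (1999).

[20] E. Sandier, S. Serfaty, *Vortices in the Magnetic Ginzburg-Landau Model* (Birkhäuser, 2007).

[21] R. Alicandro, M. Ponsiglione, *Ginzburg-Landau functionals and renormalized energy: a revised Γ-convergence approach*, J. Funct. Anal. 266, 4890 (2014).

[22] E. Sandier, S. Serfaty, *A product-estimate for Ginzburg-Landau and corollaries*, J. Funct. Anal. 211, 219 (2004).

[23] T. Cazenave, P.-L. Lions, Comm. Math. Phys. 85, 549 (1982).
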